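# Efficient High-Frequency Inference for Hybrid Switching Lévy-Driven Stochastic Differential Equations with a Hidden Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ergodic Lévy-driven stochastic differential equation with state-dependent switching is considered when the regime is never observed. The noise may be a locally stable pure-jump process of any index, or a Brownian motion with or without jumps. Under an explicit distinguishability condition, high-frequency data from the continuous coordinate are shown to be asymptotically equivalent, in Le Cam's sense, to the same data together with the entire regime path. The condition is also necessary when the overall switching speed is unknown. The exact maximum likelihood estimator of the drift, scale, switching-rate and jump parameters is proved to be consistent, asymptotically normal with convergence of all moments, and efficient even among estimators that see the regime. No condition such as $nh_n^2\to0$ is imposed.

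## 1. Introduction

In most applications of a switching stochastic differential equation the regime is not recorded. It stands for the state of a market or the behaviour of an animal, and the parameters must be estimated from the continuous coordinate alone. The basic statistical question is how much accuracy is lost in this way.

We answer this question for the equation
$$dX_t=b(X_t,\Lambda_t,\alpha)\,dt+c(X_{t-},\Lambda_{t-},\gamma)\,dL_t. \tag{1.1}$$
Here $\Lambda$ takes values in $\mathbb S=\{1,\dots,m\}$ and jumps from $i$ to $k$ at rate $q_{ik}(X_t,\vartheta)$. The Lévy process $L$ is locally $\beta$-stable with $0<\beta\le2$, and its Lévy measure may also depend on $\vartheta$. The parameter is $\zeta=(\alpha,\gamma,\vartheta)$. The sampling times are $t_j=jh$, where $h=h_n\to0$ and $T_n=nh\to\infty$.

The *hidden experiment* $\mathcal E_n$ is generated by $X^{(n)}=(X_{t_j})_{j=0}^n$. The *complete experiment* $\mathcal E_n^c$ is generated by $X^{(n)}$ and $(\Lambda_t)_{t\le T_n}$. For the global results we add the mild condition
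$$T_n\ge n^{\epsilon_0}\quad\text{for some }\epsilon_0>0\text{ and all large }n. \tag{1.2}$$

For an observed regime, Gaussian quasi-likelihood estimators were analysed under $nh^2\to0$ by Cheng and Masuda [5] for diffusions, and by Cheng [3] for pure-jump noise and state-dependent rates. The latter paper obtains the rate $\sqrt{T_n}$ and leaves efficiency open. Without switching, local asymptotic (mixed) normality is known for diffusions [12], for jump-diffusions [21], and for stable-driven equations with constant scale [8]. See also [7] for a comparison with the Euler scheme, and [20] for the exact maximum likelihood estimator of a diffusion.

For a hidden regime, the work on (1.1) is algorithmic. It includes a quasi-likelihood EM algorithm [4], an MCMC method [13], and Monte Carlo methods that target the exact likelihood and posterior [22]. Limit theorems for maximum likelihood are available at a fixed time step [1, 10] and for a chain observed in white noise [6]. They rest on the forgetting property of a fixed filter, whereas here the one-step transition matrix tends to the identity and the parameters have up to three different rates. We know of no distribution theory for the hidden model in this setting. Two earlier observations point towards our result. A continuous record reveals a switching volatility through the quadratic variation (see, e.g., [16]), and the drift of a hidden diffusive volatility can be estimated as well as if the volatility were seen [11].

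Our main results hold when the regimes are distinguishable. For real-analytic coefficients this means that no two regimes have the same pair $(b,c)$ if $\beta<2$, and that no two have the same $c$ if $\beta=2$.

- The two experiments are locally asymptotically normal (LAN) with the same explicit information matrix. The rates for $\alpha,\gamma,\vartheta$ are $\sqrt n\,h^{1-1/\beta}$, $\sqrt n$ and $\sqrt{T_n}$.
- The maximum likelihood estimator based on $X^{(n)}$ attains the complete-data efficiency bound. For $\beta<2$, its drift and scale components converge strictly faster than those of [3], which use the regime.
- The two experiments are globally asymptotically equivalent. If the overall switching speed is unknown, equivalence fails as soon as distinguishability does.

The proof uses neither filter stability nor a rate for recovering the regime. We cut the complete score into blocks of unit length and approximate each block by a function of the observations. The errors are small and weakly dependent, so they can accumulate only through their mean, and the mean plays no role in a conditional variance. This is why no upper bound on $T_n$ is needed. The same approximation provides tests between all pairs of parameters.

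Several tools are borrowed. The passage from an approximable score to LAN of a subexperiment is due to Le Cam and Yang [18]. The treatment of the likelihood field follows [14, 23], and the discretization of an estimator is Le Cam's device [19]. Scores are represented by integration by parts, as in [2, 8, 12].

In contrast to [3], the noise here belongs to a parametric family with known index. Our results concern the exact likelihood, which has to be evaluated numerically.

Section 2 sets out the model, and Section 3 gives checkable forms of the assumptions. The main theorems are stated in Section 4 and illustrated in Section 5. Section 6 contains their proofs. The one-step estimates are proved in Section 7.

## 2. Model and assumptions

### 2.1. Model

Let $\Theta\subset\mathbb R^d$ be a compact box with nonempty interior. Write $\theta=(\alpha,\gamma)$, $Z=(X,\Lambda)$, $z=(x,i)$ and $q_i=\sum_{k\ne i}q_{ik}$. Let $N_t$ be the number of switches on $[0,t]$.

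We construct the model by a change of measure. Under $\mathbb Q_\vartheta$, the process $L$ is as in Assumption 2.1 below, $\Lambda$ is an independent Markov chain with all off-diagonal rates equal to one, and $X$ solves (1.1). The law $\mathbb P_{\zeta,z}$ of the hybrid system started at $z$ has, on $[0,t]$, the $\mathbb Q_\vartheta$-density
$$D_t=\prod_{s\le t:\,\Lambda_s\ne\Lambda_{s-}}q_{\Lambda_{s-}\Lambda_s}(X_{s-},\vartheta)\,\exp\Big(-\int_0^t\{q_{\Lambda_s}(X_s,\vartheta)-(m-1)\}\,ds\Big).$$
We fix an initial law $\mu$ that has all moments and does not depend on $\zeta$, and set $\mathbb P_\zeta=\int\mathbb P_{\zeta,z}\,\mu(dz)$. Remark 4.7 covers a stationary start.

### 2.2. Notations

We write $v^{\otimes2}=vv^\top$ and $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. The $L^p$-norm under the law in question is $\|\cdot\|_p$.

The symbol $R=R(z)$ denotes a bound $C(1+|x|)^C$ that may change from line to line. It may depend on a moment order, but not on $n$, $h$ or $\zeta$. A quantity that is bounded by $R$ and tends to zero locally uniformly in $z$ is $o(1)R$, with $o(1)$ uniform in $z$.

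### 2.3. Assumptions

**Assumption 2.1.** For known constants $\mathfrak b\in\mathbb R$ and $\sigma\ge0$, and a Brownian motion $B$,
$$L_t=\mathfrak bt+\sigma B_t+\lim_{\epsilon\downarrow0}\sum_{s\le t}\Delta L_s\mathbf 1_{\{|\Delta L_s|>\epsilon\}}.$$
The Lévy measure is either zero or $\nu_\vartheta(dy)=g(y,\vartheta)|y|^{-1-\beta_0}dy$ with a known $\beta_0<2$. The function $g$ is positive, continuous, and $C^2$ in $y\neq0$, and $\dot g:=\partial_\vartheta\log g$ is continuous. Moreover,
$$|\partial_y\log g|+|y\,\partial_y^2\log g|+|\dot g|\le C(1+|y|)^C,\qquad \sup_\vartheta\int_{|y|>1}|y|^p\,\nu_\vartheta(dy)<\infty\quad(p>0).$$
If $\beta_0\ge0$, then $|\dot g|\le C|y|$ for $|y|\le1$. One of the following holds.

- **(J)** $\sigma=0$, $\nu_\vartheta\ne0$, $\beta:=\beta_0\in(0,2)$, and $\mathfrak b=0$ if $\beta<1$.
- **(G)** $\sigma>0$ and $\beta:=2$.

By the Lévy–Khintchine formula, $h^{-1/\beta}L_h$ converges in law, uniformly in $\vartheta$, to a variable $S$ whose law does not depend on $\vartheta$. In case (J), $S$ is symmetric $\beta$-stable, shifted by $\mathfrak b$ if $\beta=1$. In case (G), it is $N(0,\sigma^2)$. Let $\phi>0$ be its density.

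**Assumption 2.2.** The functions $b$, $c$ and $q_{ik}$ are $C^4$ in $(x,\zeta)$, with all these derivatives bounded by $R$. The functions $\partial_xb$, $\partial_xc$, $1/c$, $q_{ik}$ and $1/q_{ik}$ are bounded, and $c>0$, $q_{ik}>0$ for $i\neq k$.

**Assumption 2.3.** There are invariant laws $\pi_\zeta$ with $\sup_\zeta\int|x|^p\,d\pi_\zeta<\infty$ for all $p$. For each $p\ge2$ there are $C,a>0$ such that, for all $\zeta$, $z$ and $t$,
$$\sup_{|f|\le(1+|\cdot|)^p}|\mathbb E_{\zeta,z}f(Z_t)-\pi_\zeta(f)|\le Ce^{-at}(1+|x|)^p.$$

To define the information matrix, set
$$s_\zeta(z,y)=-\frac1{c(z,\gamma)}\Big(\partial_\alpha b(z,\alpha)\frac{\phi'}{\phi}(y),\ \partial_\gamma c(z,\gamma)\Big\{1+y\frac{\phi'}{\phi}(y)\Big\}\Big),$$
$$I_\zeta(z)=\operatorname{diag}\Big(\int s_\zeta(z,y)^{\otimes2}\phi(y)\,dy,\ \ \sum_{k\ne i}q_{ik}\,(\partial_\vartheta\log q_{ik})^{\otimes2}(x,\vartheta)+\int\dot g^{\otimes2}d\nu_\vartheta\Big).$$
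The information and rate matrices are
$$\Gamma(\zeta)=\int I_\zeta\,d\pi_\zeta=:\operatorname{diag}(\Gamma_\theta,\Gamma_\vartheta),\qquad A_n=\operatorname{diag}\big(\sqrt n\,h^{1-1/\beta}I,\ \sqrt n\,I,\ \sqrt{T_n}\,I\big).$$

**Assumption 2.4.** The stationary law of the process $X$ determines $\zeta\in\Theta$, and $\Gamma(\zeta)$ is positive definite on $\Theta$.

In particular, $\Theta$ must fix a labelling of the regimes. For $i\ne k$, define the coincidence set
$$C_{ik}=\begin{cases}\{x:\ b(x,i,\alpha)=b(x,k,\alpha),\ c(x,i,\gamma)=c(x,k,\gamma)\}&\text{in case (J)},\\ \{x:\ c(x,i,\gamma)=c(x,k,\gamma)\}&\text{in case (G)}.\end{cases}$$
We call the regimes *distinguishable at $\zeta$* if, for all $i\ne k$, $x\in\mathbb R$ and $\tau>0$,
$$\mathbb P_{\zeta,(x,i)}\big(\Lambda_t=i\text{ and }X_t\in C_{ik}\text{ for all }t\le\tau\big)=0. \tag{2.1}$$

**Assumption 2.5.** The regimes are distinguishable at every $\zeta\in\Theta$.

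Let $\tilde\mu^L$ be the compensated jump measure of $L$. The continuous-record score for $\vartheta$ is the martingale
$$M_t^\zeta=\partial_\vartheta\log D_t+\int_0^t\!\!\int\dot g(y,\vartheta)\,\tilde\mu^L(ds,dy).$$
Its predictable bracket is the time integral of the second block of $I_\zeta(Z_s)$.

**Lemma 2.6.** *Suppose Assumptions 2.1 and 2.2 hold.*

1. *For $t\le2$ and $p\ge2$, we have $C^{-1-N_t}\le D_t\le C^{1+N_t}$. Under $\mathbb P_{\zeta,z}$,*
$$\Big\|\sup_{s\le2}|X_s|\Big\|_p\le R,\qquad \mathbb E|X_t-x|^2+\mathbb E|M^\zeta_t|^p\le tR,\qquad \mathbb P(N_t\ge k)\le(Ct)^k.$$
2. *The law of $(Z_{s_1},\dots,Z_{s_k})$ is weakly continuous in $(\zeta,z,s_1,\dots,s_k)$, and continuous in $\vartheta$ in total variation. Under Assumption 2.3, $\pi_\zeta$ has the same two continuity properties.*

*Proof.* Part 1 follows from the bounds on the rates and the Burkholder and Gronwall inequalities.

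By Assumption 2.1, the square root of the Lévy density is continuously $L^2$-differentiable in $\vartheta$. By the classical formulas for Poisson likelihoods [15, Chapters III–IV], the laws $\mathbb Q_\vartheta$ on $[0,t]$ are therefore equivalent and differentiable in quadratic mean, with score $\int\!\!\int\dot g\,d\tilde\mu^L$. Under a fixed $\mathbb Q_\vartheta$, the solution $X$ is continuous in $(\theta,x)$, uniformly on compact time intervals in probability. Hence $D_t$ is $L^1$-continuous in $(\zeta,x)$. Since $Z$ has no fixed discontinuity, the first assertion of part 2 follows. The second follows from the uniformity in Assumption 2.3. ∎

## 3. Conditions for ergodicity and identifiability

**Proposition 3.1.** *Suppose Assumptions 2.1 and 2.2 hold.*

1. *For $t>0$, the law of $Z_t$ is equivalent to Lebesgue measure on $\mathbb R\times\mathbb S$. Hence so is any invariant law.*
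2. *Assumption 2.3 holds if $c$ is bounded and $x\,b(x,i,\alpha)\le-\lambda_0x^2+K_0$ for some constants $\lambda_0,K_0>0$.*
3. *The regimes are distinguishable if every $C_{ik}$ is Lebesgue-null. They are not distinguishable if some $C_{ik}$ contains an interval.*
4. *Under Assumptions 2.3 and 2.5, Assumption 2.4 follows from these three conditions:*
   - *the unordered sets $\{(b,c)(x,i,\theta):i\in\mathbb S\}$, $x\in\mathbb R$, determine $\theta$;*
   - *the rates $q_{ik}(\cdot,\vartheta)$ and the measure $\nu_\vartheta$ determine $\vartheta$;*
   - *at each $\zeta$, the derivative of $(b,c,q,g)$ in a nonzero parameter direction does not vanish identically.*

If $b$ and $c$ are real-analytic in $x$, the two cases of part 3 are exhaustive. In particular, the coefficients of different regimes may cross or touch.

## 4. Estimation

### 4.1. The likelihood and the estimator

Let $\mathbb L_n(\zeta)$ be the density of $(X_{t_1},\dots,X_{t_n})$ given $X_0$. Section 6.2.1 shows that it has a version continuous in $\zeta$. We use this version and take any measurable
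$$\hat\zeta_n\in\operatorname*{argmax}_{\zeta\in\Theta}\mathbb L_n(\zeta).$$
For $u\in\mathbb U_n=A_n(\Theta-\zeta)$, set $\mathbb Z_n(u)=\mathbb L_n(\zeta+A_n^{-1}u)/\mathbb L_n(\zeta)$. Let $\mathbb Z_n^c(u)$ be the corresponding likelihood ratio in $\mathcal E_n^c$. The base point is always the parameter under which probabilities are computed.

### 4.2. One-step structure

One step of the complete experiment is $O=(X_h,(\Lambda_t)_{t\le h})$. Let $\bar x_t$ solve $d\bar x_t=b(\bar x_t,i,\alpha)\,dt$ with $\bar x_0=x$, and put
$$\varepsilon=\frac{X_h-\bar x_h}{h^{1/\beta}c(z,\gamma)}.$$
Let $f$ be the subprobability density of $\varepsilon$ on $\{N_h=0\}$. On that event, functions of $O$ are regarded as functions of $\varepsilon$.

**Proposition 4.1.** *Suppose Assumptions 2.1 and 2.2 hold and $h$ is small. Under $\mathbb P_{\zeta,z}$, the variable $O$ has a density $p_\zeta$ with respect to the product of Lebesgue measure and the $\mathbb Q$-law of $\Lambda$. There is a centered function $\ell_\zeta=(\ell^\theta,\ell^\vartheta)$ of $(z,O)$ with the following properties.*

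1. *Along every segment $\zeta_s=\zeta+sA_n^{-1}u$ in $\Theta$,*
$$p_{\zeta_1}-p_{\zeta_0}=n^{-1/2}\int_0^1u^\top\ell_{\zeta_s}\,p_{\zeta_s}\,ds. \tag{4.1}$$
2. *For $p\ge2$, $\|\ell^\theta\|_p\le R$ and $\mathbb E|\ell^\vartheta|^p\le h^{1-p/2}R$.*

*If $(\zeta_n,z_n)\to(\zeta,z)$, then under $\mathbb P_{\zeta_n,z_n}$:*

3. *$f\to\phi$ and $\ell^\theta f\to s_\zeta(z,\cdot)\phi$ in $L^1(\mathbb R)$.*
4. *$\|\ell^\vartheta-h^{-1/2}M_h^{\zeta_n}\|_2\to0$ and $\|\ell^\vartheta\|_{4/3}\to0$.*
5. *$\mathbb E\,\ell_{\zeta_n}^{\otimes2}\to I_\zeta(z)$. For bounded $u_n$ with $\zeta_n'=\zeta_n+A_n^{-1}u_n\in\Theta$,*
$$\sqrt n\,\big(\sqrt{p_{\zeta_n'}}-\sqrt{p_{\zeta_n}}\big)-\tfrac12u_n^\top\ell_{\zeta_n}\sqrt{p_{\zeta_n}}\to0\quad\text{in }L^2. \tag{4.2}$$

Let $\ell_{\zeta,j}$ be $\ell_\zeta$ evaluated on the $j$th step. The normalized complete score is
$$\Delta_n=\Delta_n(\zeta)=n^{-1/2}\sum_{j=1}^n\ell_{\zeta,j}.$$

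### 4.3. Local asymptotic normality

**Theorem 4.2 (No loss of information).** *Suppose Assumptions 2.1–2.3 hold, $\zeta_n\to\zeta\in\operatorname{int}\Theta$, and $u_n$ is bounded. Under $\mathbb P_{\zeta_n}$,*
$$\Delta_n\xrightarrow{\mathcal L}N(0,\Gamma(\zeta)),\qquad \log\mathbb Z_n^c(u_n)=u_n^\top\Delta_n-\tfrac12u_n^\top\Gamma(\zeta)u_n+o_p(1).$$
*If the regimes are distinguishable at $\zeta$, then*
$$\mathbb E_{\zeta_n}\big|\Delta_n-\mathbb E_{\zeta_n}[\Delta_n\mid X^{(n)}]\big|^2\to0,\qquad \mathbb E_{\zeta_n}|\mathbb Z_n(u_n)-\mathbb Z_n^c(u_n)|\to0.$$
*In particular, $\log\mathbb Z_n(u_n)$ has the same expansion.*

### 4.4. Joint asymptotic normality

**Theorem 4.3.** *Suppose Assumptions 2.1–2.5 and (1.2) hold, and $\zeta_n\to\zeta\in\operatorname{int}\Theta$. Under $\mathbb P_{\zeta_n}$,*
$$A_n(\hat\zeta_n-\zeta_n)=\Gamma(\zeta)^{-1}\Delta_n+o_p(1)\xrightarrow{\mathcal L}N\big(0,\Gamma(\zeta)^{-1}\big).$$
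*For a prior with a continuous positive density on $\Theta$, the total variation distance between the posterior given $X^{(n)}$ and $N(\hat\zeta_n,A_n^{-1}\Gamma(\zeta)^{-1}A_n^{-1})$ tends to zero in probability.*

### 4.5. Polynomial-type large deviation inequality and efficiency

**Theorem 4.4.** *Suppose Assumptions 2.1–2.5 and (1.2) hold. For each $p>0$ there is $C_p$ such that, for all large $n$,*
$$\sup_{\zeta\in\Theta}\mathbb P_\zeta\Big(\sup_{u\in\mathbb U_n,\,|u|\ge r}\mathbb Z_n(u)\ge r^{-p}\Big)\le\frac{C_p}{r^p},\qquad r\ge1.$$
*Consequently, $\sup_\zeta\mathbb P_\zeta(|A_n(\hat\zeta_n-\zeta)|\ge r)\le C_pr^{-p}$.*

**Corollary 4.5 (Efficiency).** *In Theorem 4.3, expectations of all continuous functions of polynomial growth converge. For every symmetric bowl-shaped loss of this kind, $\hat\zeta_n$ attains the Hájek–Le Cam local asymptotic minimax bound of the complete experiment.*

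If the noise does not depend on $\vartheta$, then $\Gamma_\vartheta$ is the matrix $\Gamma_Q$ of [3]. For the models covered by both papers, this answers the efficiency question raised there. The switching-rate estimator of [3] has the efficient covariance, while its drift and scale estimators do not have the optimal rate.

### 4.6. Asymptotic equivalence

Two sequences of experiments are *asymptotically equivalent* on $K\subset\Theta$ if each can be simulated from the other, by Markov kernels not depending on the parameter, with total variation error tending to zero uniformly on $K$.

Let $\tilde\zeta_n$ be obtained by rounding $A_n\hat\zeta_n$ to a nearest point of $\mathbb Z^d\cap A_n\Theta$ and applying $A_n^{-1}$. Let $\Pi_\zeta(\cdot\mid X^{(n)})$ be the conditional law of $(\Lambda_t)_{t\le T_n}$ under $\mathbb P_\zeta$. Draw a path $\tilde\Lambda$ from $\Pi_{\tilde\zeta_n}(\cdot\mid X^{(n)})$.

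**Theorem 4.6 (Equivalence and its converse).**

1. *Suppose Assumptions 2.1–2.5 and (1.2) hold. For every compact $K\subset\operatorname{int}\Theta$,*
$$\sup_{\zeta\in K}d_{TV}\Big(\mathcal L_\zeta(X^{(n)},\tilde\Lambda),\ \mathcal L_\zeta\big(X^{(n)},(\Lambda_t)_{t\le T_n}\big)\Big)\to0.$$
*Hence $\mathcal E_n$, $\mathcal E_n^c$ and the experiment generated by $(Z_{t_j})_{j\le n}$ are asymptotically equivalent on $K$.*
2. *Suppose Assumptions 2.1–2.3 hold and the overall switching speed is unknown: for some vector $e$, we have $e^\top\partial_\vartheta\log q_{ik}\equiv1$ for all $i\ne k$, and $e^\top\dot g\equiv0$. If the regimes are not distinguishable at $\zeta\in\operatorname{int}\Theta$, then $\mathcal E_n$ and $\mathcal E_n^c$ are not asymptotically equivalent on any neighbourhood of $\zeta$.*

**Remark 4.7.** Suppose that $Z_0\sim\pi_\zeta$, and compute $\hat\zeta_n$ as if $\Lambda_0$ were uniform and independent of $X_0$. Let $\mu$ be the product of the first marginal of $\pi_\zeta$ and the uniform law. Then $\pi_\zeta\le m\mu$, so the expansion of $\hat\zeta_n$ and its tail bound at $\zeta$ carry over to the stationary start. The central limit theorem for $\Delta_n$ holds for this initial law as well.

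## 5. Examples

Take $m=2$ and, as in Model 1 of [3],
$$b(x,i)=-ax+\mu_i,\qquad c(x,i)=e^{\gamma_i},\qquad q_{i,3-i}(x)=\exp(\vartheta_{i0}+\vartheta_{i1}\tanh x).$$
Suppose $a>0$ and $\mu_1<\mu_2$ on $\Theta$. The overall switching speed is unknown.

**Normal inverse Gaussian noise.** Let $\sigma=\mathfrak b=0$, $\beta=1$ and
$$g(y)=\pi^{-1}\lambda_1|y|K_1(\lambda_1|y|)e^{\lambda_2y},\qquad|\lambda_2|<\lambda_1.$$
The pair $(\lambda_1,\lambda_2)$ may be included in $\vartheta$. Assumption 2.1 follows from $(\log tK_1(t))'=-K_0(t)/K_1(t)\in(-1,0)$ and the Bessel recurrences. Proposition 3.1 gives the other assumptions.

Here $\phi$ is the standard Cauchy density, so
$$\Gamma_\theta=\frac12\int c^{-2}\operatorname{diag}\big((\partial_\alpha b)^{\otimes2},(\partial_\gamma c)^{\otimes2}\big)\,d\pi_\zeta.$$
Drift and scale are estimated efficiently at rate $\sqrt n$ without seeing the regime. This includes the case $\gamma_1=\gamma_2$, in which only the drift switches, as in [4].

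**Brownian noise.** Let $L$ be a Brownian motion, possibly with compound Poisson Gaussian jumps of unknown intensity, mean and variance ($\beta_0=-1$). If $\gamma_1<\gamma_2$ on $\Theta$, all the assumptions hold. At an interior point with $\gamma_1=\gamma_2$, Theorem 4.6(2) shows that information is lost. Thus a switch in the drift alone can be hidden at no cost under pure-jump noise, but not under Brownian noise.

## 6. Proofs

### 6.1. Proofs in Section 3

*Part 1.* By the Markov property it suffices to treat small $t$. Absolute continuity is contained in Proposition 4.1. Since $D_t>0$, we may prove positivity under $\mathbb Q_\vartheta$ given $\Lambda$. If $\nu_\vartheta=0$, it is the classical positivity of the transition density of a nondegenerate scalar diffusion.

Otherwise, choose $r_0>0$ with $r_0\sup|\partial_xc|\le1/2$. Condition on there being exactly two jumps of $L$ with $|\Delta L|>r_0$, and on everything except their sizes. The sizes have a positive density on $\{|y|>r_0\}$. Before, between and after these jumps, the flows are $C^1$-diffeomorphisms of $\mathbb R$ [17]. Let $A'$ be the preimage under the last flow of a bounded set of positive measure. With positive probability, the first jump is so large that the position $x'$ before the second jump satisfies $\operatorname{dist}(x',A')>r_0\max_ic(x',i,\gamma)$. The second jump then lands in $A'$ with positive probability.

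*Part 2.* Let $V=(1+x^2)^{p/2}$. As in [3, Section 6.1], the drift contributes at most $-p\lambda_0V+C(1+|x|)^{p-2}$ to the generator applied to $V$, and the noise at most $C(1+|x|)^{p-1}$. Hence $\mathbb E_{\zeta,z}V(Z_t)\le e^{-at}V(z)+C$, uniformly in $\zeta$.

Fix a small $t$. For $(\zeta,z)$ in a compact set, the densities of $Z_t$ are tight, and they have uniformly bounded variation by Lemma 7.1(b). They are therefore relatively compact in $L^1$, and by Lemma 2.6 they are $L^1$-continuous in $(\zeta,z)$. By part 1 and compactness, the total variation distance between the laws of $Z_t$ from two points of a level set of $V$ is at most $1-\epsilon$, uniformly in $\zeta$. Harris' theorem states that such a drift bound and overlap bound imply geometric ergodicity in the $V$-norm, with constants depending only on these bounds [9, Chapter 18]. This gives Assumption 2.3.

*Part 3.* The first assertion follows from part 1, and the second from right-continuity of the paths.

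*Part 4.* Positive definiteness follows from part 1 and the linear independence of $\phi'$ and $(y\phi)'$.

Suppose $\zeta$ and $\zeta'$ give the same stationary law of $X$. The proof of Lemma 6.2 below recovers $c(Z_t)$ from the path of $X$ without using the parameter. In case (J) it also recovers $b(Z_t)$. In case (G), it shows that $\Lambda$ is adapted to the usual filtration of $X$, so $b(Z_t)$ is determined by the canonical decomposition of $X$ with its jumps removed. By part 1 and continuity, the sets $\{(b,c)(x,i):i\in\mathbb S\}$ agree for the two parameters. Hence $\theta=\theta'$. By (2.1), the two regime processes are then the same functional of $X$. So $Z$ has the same law under both parameters, and $\vartheta=\vartheta'$. ∎

### 6.2. Proofs in Section 4

Proposition 4.1 is proved in Section 7. Assumptions 2.1–2.3 are in force from now on. In particular, $\sup_{\zeta,t}\mathbb E_\zeta R(Z_t)<\infty$.

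#### 6.2.1. Regularity of the likelihood

By Rosenthal's inequality and Proposition 4.1(2),
$$\sup_\zeta\mathbb E_\zeta|\Delta_n|^p\le C(1+T_n^{1-p/2})\le C,\qquad p\ge2. \tag{6.1}$$
Along $\zeta_s=\zeta+sA_n^{-1}u$, formula (4.1) gives versions of the one-step densities that are absolutely continuous in $s$. By the product rule, the complete likelihood has logarithmic derivative $u^\top\Delta_n(\zeta_s)$. Thus, for every bounded statistic $\Xi$ of $\mathcal E_n^c$,
$$\mathbb E_{\zeta_1}\Xi-\mathbb E_{\zeta_0}\Xi=\int_0^1\operatorname{Cov}_{\zeta_s}\big(\Xi,u^\top\Delta_n(\zeta_s)\big)\,ds. \tag{6.2}$$

Integrating out $\Lambda$ shows that $\mathbb L_n(\zeta_s)$ has logarithmic derivative $u^\top\mathbb E_{\zeta_s}[\Delta_n\mid X^{(n)}]$. Apply the chain rule to $(\mathbb L_n+\epsilon)^{1/p}$ and let $\epsilon\downarrow0$. In $L^p$ of the dominating measure we obtain
$$\big\|\mathbb L_n(\zeta_1)^{1/p}-\mathbb L_n(\zeta_0)^{1/p}\big\|_{L^p}\le\frac1p\int_0^1\big\|\mathbb E_{\zeta_s}[u^\top\Delta_n\mid X^{(n)}]\big\|_{L^p(\mathbb P_{\zeta_s})}ds\le C_p|u|. \tag{6.3}$$
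For $p>d$, Kolmogorov's criterion now gives the continuous version of $\mathbb L_n$.

#### 6.2.2. Block statistics

Fix $\zeta\in\Theta$ and sets $\Theta_n\subset\Theta$ with $\sup_{\zeta'\in\Theta_n}|\zeta'-\zeta|\to0$. Put $k_n=\lceil1/h\rceil$ and $l_n=\lfloor n/k_n\rfloor$, so that $l_n\sim T_n$.

A *block statistic* $\xi_n$ is a functional of $Z$ on $[0,k_nh]$, possibly depending on $\zeta'\in\Theta_n$. We call it

- *moderate* if, for every $p$ and all large $n$, $\|\xi_n\|_{L^p(\mathbb P_{\zeta',z})}\le R(z)$ for all $\zeta'\in\Theta_n$;
- *negligible* if the same holds with $o(1)R(z)$;
- *visible* if it is a bounded function of $X_{t_0},\dots,X_{t_{k_n}}$ that does not depend on $\zeta'$.

A moderate statistic is negligible if it tends to zero in probability, uniformly for $\zeta'\in\Theta_n$ and $z$ in compact sets. Let $\xi_{n,l}$ be $\xi_n$ evaluated on the $l$th block, and set
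$$\Sigma_n(\xi_n)=l_n^{-1/2}\sum_{l=1}^{l_n}\xi_{n,l}.$$

**Lemma 6.1.** *Let $\bar\xi$ be the stationary mean of $\xi_n$ under $\zeta'$. Then $\Sigma_n(\xi_n)-\sqrt{l_n}\,\bar\xi$ is bounded in every $L^p(\mathbb P_{\zeta'})$ if $\xi_n$ is moderate, and tends to zero there if $\xi_n$ is negligible. Both statements are uniform on $\Theta_n$, and they also hold for blocks of any other fixed length.*

*Proof.* Let $G(z)=\sum_{l\ge1}(\mathbb E_{\zeta',z}\xi_{n,l}-\bar\xi)$. By Assumption 2.3, $|G|\le R$ in the first case and $|G|\le o(1)R$ in the second. The variables
$$\xi_{n,l}-\bar\xi+G(Z_{lk_nh})-G(Z_{(l-1)k_nh})$$
are martingale differences whose $L^p$-norms are $O(1)$ and $o(1)$, respectively. Apply Burkholder's inequality and note that the $G$-terms telescope. ∎

Write $[s]=h\lceil s/h\rceil$.

**Lemma 6.2.** *Suppose the regimes are distinguishable at $\zeta$. Let $s\in[0,1]$ and $\lambda,\epsilon>0$. There is a visible $\mathbb S$-valued statistic $\hat\Lambda_n$ such that, for large $n$,*
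$$\mathbb P_{\zeta',z}(\hat\Lambda_n\ne\Lambda_{[s]})\le\epsilon,\qquad\zeta'\in\Theta_n,\ |x|\le\lambda.$$

*Proof.* **Step 1: continuous record.** Work under $\zeta$ with any initial law. Let $\mathcal X$ be the completed $\sigma$-field of $(X_t)_{t\le1}$.

In case (G), the continuous quadratic variation of $X$ is $\sigma^2\int_0^tc(Z_v)^2dv$. In case (J), comparison of the counting process with its compensator gives
$$\delta^\beta\,\#\{v\le t:|\Delta X_v|>\delta\}\xrightarrow{p}\frac{2g(0)}\beta\int_0^tc(Z_v)^\beta\,dv,\qquad\delta\downarrow0.$$
So in both cases $(c(Z_t))_{t<1}$ is $\mathcal X$-measurable. In case (J), the jumps $\Delta L=\Delta X/c(Z_-)$ determine $L$. Hence $\int_0^t b(Z_v)\,dv=X_t-X_0-\int_0^tc(Z_{v-})\,dL_v$ is $\mathcal X$-measurable, and so is $(b(Z_t))_{t<1}$.

Let $\Lambda'$ be a conditionally independent copy of $\Lambda$ given $\mathcal X$. The recovered coefficients agree along $\Lambda$ and $\Lambda'$. If the two paths differ somewhere on $[0,1)$, then on some rational interval we have $\Lambda\equiv i$, $\Lambda'\equiv k\ne i$ and $X\in C_{ik}$. This has probability zero by (2.1) and the Markov property. Therefore $\Lambda_s$ is $\mathcal X$-measurable. This includes $s=1$, because $\Lambda_1=\Lambda_{1-}$ almost surely.

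**Step 2: discrete record.** Fix $x$ and apply Step 1 with $X_0=x$ and $\Lambda_0$ uniform. There are times $s_1,\dots,s_k\in[0,1]$ and a bounded continuous $F$ such that
$$\mathbb E_{\zeta,(x,i)}|F(X_{s_1},\dots,X_{s_k})-\Lambda_s|<\epsilon/2\quad\text{for all }i.$$
By Lemma 2.6, this persists for $(\zeta',x')$ near $(\zeta,x)$ and small $h$, with all times rounded to the grid. Round $F$ to the nearest point of $\mathbb S$. Finally, cover $[-\lambda,\lambda]$ by finitely many such neighbourhoods and choose $F$ according to $X_0$. ∎

The next lemma is the central step.

**Lemma 6.3.** *Suppose the regimes are distinguishable at $\zeta$, and let $\xi_n$ be one of the following.*

- *(a) $\xi_n=j_n^{-1/2}\sum_{j\le j_n}\psi_n(Z_{t_{j-1}},X_{t_j})$, where $1\le j_n\le k_n$. Here $\psi_n$ does not depend on $\zeta'$, the statistic $\psi_n(Z_0,X_h)$ is moderate, and $|\mathbb E_{\zeta',z}\psi_n(z,X_h)|\le j_n^{-1/2}R$ on $\Theta_n$.*
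- *(b) $\xi_n=M^{\zeta'}_{k_nh}$.*

*Then $\xi_n$ is moderate, and there is a visible $\hat\xi_n$ such that $\hat\xi_n-\xi_n$ is negligible.*

*Proof.* **Step 1: reduction to finitely many labels.** Fix an integer $K$ and put $s_a=[a/K]$ for $0\le a\le K$. We approximate $\xi_n$ by a function $\xi_n^K$ of the sampled values of $X$ and of $\Lambda_{s_0},\dots,\Lambda_{s_K}$.

In case (a), let $V_a$ be the part of $\xi_n$ with $s_{a-1}<t_j\le s_a$, and let $n_a$ be its number of terms. Burkholder's inequality and the bound on the conditional means give $\|V_a\|_p\le R\sqrt{n_a/j_n}$. Taking $K=1$ shows that $\xi_n$ is moderate.

Define $\xi_n^K$ as follows. Delete $V_a$ if $\Lambda_{s_{a-1}}\ne\Lambda_{s_a}$, and otherwise evaluate it with the constant label $\Lambda_{s_{a-1}}$. Outside an event of probability $O(1/K)$, no interval $(s_{a-1},s_a]$ contains two switches. In that case
$$|\xi_n-\xi_n^K|\le\sum_a|V_a|\mathbf 1_{\{N_{s_a}>N_{s_{a-1}}\}}.$$
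By Hölder's inequality, for large $n$ the right-hand side has expectation at most
$$RK^{-3/4}\sum_a\sqrt{n_a/j_n}\le RK^{-1/4}.$$

In case (b), $\xi_n$ is moderate by Lemma 2.6. Given $\epsilon>0$, take $F$ from Lemma 7.2 and set
$$\xi_n^K=\sum_{a=1}^K\{F(Z_{s_{a-1}},Z_{s_a})-\bar F(Z_{s_{a-1}})\},\qquad\bar F(z)=\mathbb E_{\zeta,z}F(z,Z_{1/K}).$$
For fixed $K$, replacing $\bar F$ by the exact conditional mean under $\zeta'$ changes this sum by $o_p(1)$, by Lemma 2.6. After that replacement, orthogonality of martingale differences and Lemma 7.2 bound the mean square distance to $\xi_n$ by $\epsilon+o(1)R$ as $K,n\to\infty$.

In both cases, $\xi_n^K$ can thus be made arbitrarily close to $\xi_n$ in probability for large $n$, uniformly on $\Theta_n$ and on compact sets of $z$.

**Step 2: estimating the labels.** Replace the $K+1$ labels by the estimates of Lemma 6.2. For every integer $\lambda$ and all large $n$, this gives a function $\tilde\xi_n$ of the sampled values of $X$ such that
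$$\mathbb P_{\zeta',z}(|\tilde\xi_n-\xi_n|>1/\lambda)\le e^{-\lambda},\qquad\zeta'\in\Theta_n,\ |x|\le\lambda.$$
Let $\lambda=\lambda_n\to\infty$ slowly enough that this remains true, and put
$$\hat\xi_n=\tilde\xi_n\mathbf 1_{\{|\tilde\xi_n|\le\lambda_n,\ |X_0|\le\lambda_n\}}.$$
Then $|\hat\xi_n|\le|\xi_n|+1+\lambda_n\mathbf 1_{\{|\tilde\xi_n-\xi_n|>1,\,|X_0|\le\lambda_n\}}$, so $\hat\xi_n$ is moderate. Also $\hat\xi_n-\xi_n\to0$ in probability with the required uniformity. ∎

#### 6.2.3. Proof of Theorem 4.2

**Step 1: the complete experiment.** Write $\mathbb E_{j-1}$ for conditional expectation at time $t_{j-1}$. Apply Lemma 6.1 to $k_n^{-1}\sum_{j\le k_n}I_\zeta(Z_{t_{j-1}})$. Together with Proposition 4.1(5) and the continuity of $\pi_\zeta$, this gives
$$\frac1n\sum_{j=1}^n\mathbb E_{j-1}\ell_{\zeta_n,j}^{\otimes2}\to\Gamma(\zeta)\quad\text{in }L^1(\mathbb P_{\zeta_n}). \tag{6.4}$$
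This holds also for $\zeta$ on the boundary of $\Theta$. Moreover, $n^{-2}\sum_j\mathbb E|\ell_{\zeta_n,j}|^4\le C/T_n$. The martingale central limit theorem gives the limit of $\Delta_n$.

Let $1+\eta_j$ be the square root of the likelihood ratio of step $j$, and let $H_j^2=\int(\sqrt{p_{\zeta'_n}}-\sqrt{p_{\zeta_n}})^2$, evaluated at $z=Z_{t_{j-1}}$. Then $2\mathbb E_{j-1}\eta_j=-H_j^2$. The expression in (4.2) has $L^2$-norm at most $R$ by (4.1), so its norm is $o(1)R$. Hence
$$\sum_j\mathbb E\Big(\eta_j-\frac{u_n^\top\ell_{\zeta_n,j}}{2\sqrt n}\Big)^2\to0.$$
With (6.4) and the fourth-moment bound, it follows that $\max_j|\eta_j|\xrightarrow{p}0$, and that $\sum\eta_j^2$ and $\sum H_j^2$ both equal $\frac14u_n^\top\Gamma u_n+o_p(1)$. Therefore
$$\log\mathbb Z_n^c(u_n)=2\sum_j(\eta_j-\mathbb E_{j-1}\eta_j)-\sum_jH_j^2-\sum_j\eta_j^2+o_p(1)=u_n^\top\Delta_n-\tfrac12u_n^\top\Gamma u_n+o_p(1).$$

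**Step 2: the missing information.** Take $\Theta_n=\{\zeta_n\}$ and $\psi_n(z,X_h)=\mathbb E_{\zeta_n,z}[\ell^\theta\mid X_h]$. On $\{N_h=0\}$, the score $\ell^\theta$ is a function $\ell^0(z,X_h)$. Since conditional expectation is the best $L^2$-approximation and $\mathbb P(N_h\ge1)\le Ch$,
$$\mathbb E|\ell^\theta-\psi_n|^2\le\mathbb E\big|\ell^\theta-\ell^0\mathbf 1_{\{|\ell^0|\le h^{-1/4}\}}\big|^2\le h^{1/2}R.$$
Let
$$\xi_n=\Big(k_n^{-1/2}\sum_{j\le k_n}\psi_n(Z_{t_{j-1}},X_{t_j}),\ M^{\zeta_n}_{k_nh}\Big).$$
By the last bound, Proposition 4.1(4) and martingale orthogonality, $\|\Delta_n-\Sigma_n(\xi_n)\|_2\to0$. Lemmas 6.3 and 6.1 give a visible $\hat\xi_n$ and deterministic vectors $a_n$ such that
$$\|\Delta_n-\Sigma_n(\hat\xi_n)-a_n\|_2\to0.$$
The variable $\Sigma_n(\hat\xi_n)+a_n$ is a function of $X^{(n)}$, however large $a_n$ may be. Hence $\|\Delta_n-\mathbb E[\Delta_n\mid X^{(n)}]\|_2\to0$.

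**Step 3: the likelihood ratios.** We have $\mathbb E\mathbb Z_n^c\le1$, and every limit law of $\mathbb Z_n^c$ has mean one. So $\mathbb Z_n^c$ is uniformly integrable and $\mathbb E\mathbb Z_n^c\to1$. By Steps 1 and 2, $\mathbb Z_n^c=\hat{\mathbb Z}_n+o_p(1)$ for a positive function $\hat{\mathbb Z}_n$ of $X^{(n)}$. Thus
$$\mathbb E\big|\mathbb Z_n^c-\mathbb E[\mathbb Z_n^c\mid X^{(n)}]\big|\le2\,\mathbb E|\mathbb Z_n^c-\hat{\mathbb Z}_n\wedge\lambda|,$$
which tends to zero as $n\to\infty$ and then $\lambda\to\infty$. Finally, $\mathbb Z_n\ge\mathbb E[\mathbb Z_n^c\mid X^{(n)}]$ and $\mathbb E\mathbb Z_n\le1$. So these two variables differ by $o(1)$ in $L^1$. ∎

#### 6.2.4. Proofs of Theorems 4.4 and 4.3 and Corollary 4.5

We first separate all pairs of parameters in the hidden experiment.

**Proposition 6.4.** *Suppose Assumptions 2.1–2.5 hold. For every $p$ there is $C_p$ such that, for all large $n$, all $\zeta\in\Theta$ and all $u\in\mathbb U_n$,*
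$$\mathbb E_\zeta\,\mathbb Z_n(u)^{1/2}\le C_p\big(|u|\wedge\sqrt{T_n}\big)^{-p}.$$

*Proof.* Suppose not. Then along a subsequence there are $\zeta_n$ and $\zeta_n'=\zeta_n+A_n^{-1}u_n$ for which the left-hand side times $(|u_n|\wedge\sqrt{T_n})^p$ tends to infinity. We pass to further subsequences freely, and assume that $\zeta_n\to\zeta$ and that $\zeta_n'$ converges.

It suffices to find a real function $\Xi_n$ of $X^{(n)}$ whose central moments of every order are bounded under both parameters, and such that, for some $\delta>0$,
$$\mathbb E_{\zeta_n'}\Xi_n-\mathbb E_{\zeta_n}\Xi_n\ge\delta\,(|u_n|\wedge\sqrt{T_n}). \tag{6.5}$$
Indeed, the test that compares $\Xi_n$ with the midpoint of its two means then has both error probabilities of order $(|u_n|\wedge\sqrt{T_n})^{-2p}$. By Cauchy–Schwarz, $\mathbb E\,\mathbb Z_n^{1/2}$ is at most the sum of their square roots, which is a contradiction.

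**Case 1: the two limits differ.** By Assumption 2.4, some bounded continuous $F(X_{s_1},\dots,X_{s_k})$ has a larger stationary mean at the limit of $\zeta_n'$ than at $\zeta$. Round the times to the grid, use blocks long enough to contain them, and take $\Xi_n=\Sigma_n(F)$. Lemmas 2.6 and 6.1 give the moment bounds and a gap of order $\sqrt{T_n}$.

In the remaining cases $\zeta_n'\to\zeta$. Let $\Theta_n$ be the segment joining $\zeta_n$ and $\zeta_n'$, and write $u_n=(u_n^\theta,u_n^\vartheta)$.

**Case 2: $|u_n^\vartheta|\ge|u_n^\theta|$.** Take $\hat\xi_n$ from Lemma 6.3(b). Put $e_n=u_n^\vartheta/|u_n^\vartheta|$ and $\Xi_n=e_n^\top\Sigma_n(\hat\xi_n)$. Its central moments are bounded by Lemma 6.1. By that lemma and Proposition 4.1(4), the difference between $\Sigma_n(\hat\xi_n)$ and the $\vartheta$-component of $\Delta_n$ has variance $o(1)$, uniformly on $\Theta_n$. Now (6.2) and (6.4) give
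$$\mathbb E_{\zeta_n'}\Xi_n-\mathbb E_{\zeta_n}\Xi_n=e_n^\top\Gamma_\vartheta(\zeta)u_n^\vartheta+o(|u_n|),$$
which implies (6.5).

**Case 3: $|u_n^\theta|>|u_n^\vartheta|$.** Put
$$w_n=n^{-1/2}u_n^\theta=\big(h^{1-1/\beta}(\alpha_n'-\alpha_n),\ \gamma_n'-\gamma_n\big).$$
Let $d_n(z)$ be the total variation distance between the laws of $X_h$ under $\mathbb P_{\zeta_n,z}$ and $\mathbb P_{\zeta_n',z}$. We claim that, for some nonempty open set $G$, some $\delta_1>0$ and all large $n$,
$$d_n(z)\ge\delta_1(|w_n|\wedge1),\qquad z\in G. \tag{6.6}$$

We may assume $w_n/|w_n|\to v=(v_\alpha,v_\gamma)$. Locally uniformly in $z$, we have $h^{-1}\partial_\alpha\bar x_h\to\partial_\alpha b(z,\alpha)$ on $\Theta_n$, and the ratios of the scales on $\Theta_n$ tend to one.

Suppose first that $w_n\to0$. The variables $\varepsilon$ belonging to different points of $\Theta_n$ then differ by affine maps tending to the identity. In (4.1), the term containing $\ell^\vartheta$ and the event $\{N_h\ge1\}$ each contribute $o(|w_n|)$ in $L^1$, by Proposition 4.1(2) and (4). So Proposition 4.1(3) gives, locally uniformly,
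$$\frac{d_n(z)}{|w_n|}\to\frac12\int|v^\top s_\zeta(z,y)|\,\phi(y)\,dy.$$
The limit is continuous, and it is not identically zero because $\Gamma_\theta>0$. This proves (6.6).

Suppose instead that $|w_n|$ is bounded away from zero. Then $v_\gamma=0$. After a common affine change of variable, the two laws are within $o(1)$ of $\phi$ and of its translate by $|w_n|\{v_\alpha^\top\partial_\alpha b/c+o(1)\}$, respectively. Since $v_\alpha^\top\partial_\alpha b\not\equiv0$, (6.6) follows again.

Now let $\psi_n(z,\cdot)$ be the indicator of the set where the density of $X_h$ is larger under $\zeta_n'$ than under $\zeta_n$, centered under $\mathbb P_{\zeta_n,z}$. Its mean under $\mathbb P_{\zeta_n',z}$ is $d_n(z)$. Put
$$j_n=k_n\wedge\lceil|w_n|^{-2}\rceil.$$
By (4.1), the mean of $\psi_n$ is bounded on $\Theta_n$ by $1\wedge|w_n|R\le j_n^{-1/2}R$. So Lemma 6.3(a) applies and gives $\xi_n$ and $\hat\xi_n$.

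We have $\mathbb E_{\zeta_n}\Sigma_n(\xi_n)=0$. By Assumption 2.3, Lemma 2.6 and Proposition 3.1(1), $\mathbb P_{\zeta_n'}(Z_t\in G)\ge\pi_\zeta(G)/2>0$ for large $t$ and $n$. Since $d_n\ge0$ everywhere, (6.6) gives
$$\mathbb E_{\zeta_n'}\Sigma_n(\xi_n)\ge\delta_2\sqrt{l_nj_n}\,(|w_n|\wedge1)\ge\delta_3\,(|u_n|\wedge\sqrt{T_n}).$$
It remains to compare the means of $\Sigma_n(\hat\xi_n-\xi_n)$ under the two parameters. Their difference is $o(\sqrt{T_n})$, because $\hat\xi_n-\xi_n$ is negligible. It is also $o(|u_n|)$, by (6.2), (6.1) and Lemma 6.1. Hence $\Xi_n=\Sigma_n(\hat\xi_n)$ satisfies (6.5), and its central moments are bounded by Lemma 6.1. ∎

*Proof of Theorem 4.4.* By (1.2), $|u|\le T_n^C$ on $\mathbb U_n$ for large $n$. Put $Y=\mathbb Z_n^{1/(2d)}$. Proposition 6.4 and Jensen's inequality give $\mathbb EY(u)\le C_p(1+|u|)^{-p}$ for every $p$. By (6.3),
$$\mathbb E|Y(u)-Y(u')|^{2d}\le C|u-u'|^{2d}.$$
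By Kolmogorov's criterion, the $\frac14$-Hölder seminorm of $Y$ on any unit cube $Q\subset\mathbb U_n$ has bounded expectation. Using a $\delta$-net of $Q$, we get for $0<\delta\le1$
$$\mathbb E\sup_QY\le C\delta^{1/4}+C_p\,\delta^{-d}\{1+\operatorname{dist}(0,Q)\}^{-p}.$$
Choose $\delta$ to balance the two terms, and sum over a covering of $\mathbb U_n$ by unit cubes with bounded overlap. Since $p$ is arbitrary, for every $p$ and all large $n$,
$$\sup_{\zeta\in\Theta}\mathbb E_\zeta\sup_{u\in\mathbb U_n}(1+|u|)^p\,\mathbb Z_n(u)^{1/(2d)}\le C_p. \tag{6.7}$$
Markov's inequality gives the first assertion. The second follows because $\mathbb Z_n(A_n(\hat\zeta_n-\zeta))\ge1$. ∎

*Proof of Theorem 4.3.* By the Hölder bound just used, the expansion of $\log\mathbb Z_n(u)$ in Theorem 4.2 is uniform on bounded sets of $u$. The approximating quadratic is strictly concave, with maximizer $\Gamma^{-1}\Delta_n$. Both this maximizer and $A_n(\hat\zeta_n-\zeta_n)$ are tight, so their difference is $o_p(1)$.

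The posterior density of $u$ is proportional to $\mathbb Z_n(u)$ times the prior density at $\zeta_n+A_n^{-1}u$. By (6.7), $\mathbb Z_n(u)\le O_p(1)(1+|u|)^{-d-1}$. The locally uniform approximation of $\mathbb Z_n$ therefore holds in $L^1(du)$, which gives the assertion on the posterior. ∎

*Proof of Corollary 4.5.* Theorem 4.4 gives uniform integrability. The convergence holds along every sequence $\zeta_n\to\zeta$, so the risks converge locally uniformly to $\mathbb E\,w(N(0,\Gamma(\zeta)^{-1}))$, where $w$ is the loss. By Theorem 4.2, this is the Hájek–Le Cam lower bound for $\mathcal E_n^c$ [14, Section II.12]. ∎

#### 6.2.5. Proof of Theorem 4.6

*Part 1.* It suffices to argue along sequences $\zeta_n\to\zeta\in K$. The distance in question equals $\mathbb E_{\zeta_n}d_{TV}(\Pi_{\tilde\zeta_n},\Pi_{\zeta_n})$. For deterministic bounded $u_n$, Bayes' formula and Theorem 4.2 give
$$\mathbb E_{\zeta_n}d_{TV}\big(\Pi_{\zeta_n+A_n^{-1}u_n},\Pi_{\zeta_n}\big)\le\mathbb E_{\zeta_n}\Big(1-\frac{\mathbb Z_n^c(u_n)}{\mathbb Z_n(u_n)}\Big)_+\to0,$$
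where the ratio is read as zero if $\mathbb Z_n=0$.

On $\{|A_n(\tilde\zeta_n-\zeta_n)|\le r\}$, the estimator $\tilde\zeta_n$ takes at most $(2r+1)^d$ deterministic values. This event therefore contributes $o(1)$. By Theorem 4.4, its complement has probability at most $C/r$. Let $r\to\infty$. The kernel in the opposite direction simply forgets $\Lambda$, and the experiment generated by $(Z_{t_j})$ lies between the other two.

*Part 2.* **Step 1: an undetectable excursion.** Let (2.1) fail for the pair $(i,k)$. By the Markov property and Proposition 3.1(1), for small $\tau$ the set $G$ of starting points at which the probability in (2.1) is positive has positive Lebesgue measure. Choose such a $\tau$ with $\tau\max_l\sup q_l\le1$.

On $[0,\tau]$, let $E_0$ be the event that $\Lambda\equiv i$. Let $E_2$ be the event that $\Lambda$ makes exactly the two switches $i\to k\to i$. Consider the $\mathbb Q_\vartheta$-law of $X$ given a regime path in $E_0\cup E_2$, restricted to trajectories that stay in a compact subset of $C_{ik}$. In case (J), this measure does not depend on the regime path, by pathwise uniqueness. In case (G), these measures are mutually equivalent, by Girsanov's theorem. Hence the minimum of the two measures $\mathbb Q_\vartheta(X\in\cdot\,,E_0)$ and $\mathbb Q_\vartheta(X\in\cdot\,,E_2)$ has total mass $\omega(x)>0$ for $x\in G$.

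Let $\zeta'$ lie on the line through $\zeta$ in direction $(0,0,e)$. Along this line, neither $\theta$ nor $\mathbb Q_\vartheta$ changes, and
$$e^\top M_t^{\zeta'}=N_t-\int_0^tq_{\Lambda_s}(X_s,\vartheta')\,ds.$$
At $t=\tau$, this variable is at most $0$ on $E_0$ and at least $1$ on $E_2$. On both events, $\Lambda_\tau=i$ and $D_\tau\ge C^{-3}$. So for every measurable $\Phi$,
$$\mathbb E_{\zeta',(x,i)}\big|e^\top M_\tau^{\zeta'}-\Phi((X_t)_{t\le\tau},\Lambda_\tau)\big|^2\ge C^{-3}\omega(x)/4. \tag{6.8}$$

**Step 2: loss of information.** Given $(X_t)_{t\le T_n}$ and all $\Lambda_{l\tau}$, the successive pieces of $\Lambda$ are independent, by the Markov property. Conditioning on more can only reduce the mean conditional variance. Thus (6.8) gives
$$\mathbb E_{\zeta'}\operatorname{Var}_{\zeta'}\big(e^\top M_{T_n}^{\zeta'}\mid X^{(n)}\big)\ge\frac1{4C^3}\sum_{(l+1)\tau\le T_n}\mathbb E_{\zeta'}\big[\omega(X_{l\tau})\mathbf 1_{\{\Lambda_{l\tau}=i\}}\big].$$
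By Assumption 2.3, Lemma 2.6 and Proposition 3.1(1), the right-hand side is at least $vT_n$ for some $v>0$, all large $n$ and all such $\zeta'$ near $\zeta$.

Put $\iota=e^\top\Gamma_\vartheta(\zeta)e$, and compare $\zeta$ with $\zeta+tT_n^{-1/2}(0,0,e)$. By Proposition 4.1(4) and (6.4), the normalized hidden score in this direction has second moment at most $\iota-v+o(1)$ along the segment. By (6.3) with $p=2$, the squared Hellinger distance in $\mathcal E_n$ is at most $t^2(\iota-v)/4+o(1)$.

In $\mathcal E_n^c$, Theorem 4.2 shows that this distance tends to $2(1-e^{-t^2\iota/8})$, which is strictly larger for small $t>0$. Markov kernels do not increase Hellinger distance. So $\mathcal E_n^c$ cannot be simulated from $\mathcal E_n$ with vanishing error. ∎

## 7. Appendix

This appendix proves Proposition 4.1 and uses only Assumptions 2.1 and 2.2. Put $\nabla=(h^{1/\beta-1}\partial_\alpha,\ \partial_\gamma)$. A *test function* is a bounded measurable $\varphi(O)$ with a bounded continuous derivative $\partial_x\varphi$ in its first argument.

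### 7.1. Auxiliary lemmas

**Lemma 7.1.** *For small $h$ there is a random vector $W$ with $\|W\|_p\le R$ for all $p$, such that under $\mathbb P_{\zeta,z}$:*

- *(a) $\nabla\,\mathbb E\varphi(O)=\mathbb E[\varphi(O)W]$ for every test function.*
- *(b) Given $\Lambda$, the variable $X_h$ has a density. Moreover, $|\mathbb E[h^{1/\beta}\partial_x\varphi(O)\,G]|\le R\sup|\varphi|$ for $G=1$ and for $G=W$.*
- *(c) If $h\to0$, $(\zeta_n,z_n)\to(\zeta,z)$ and $\psi\in C_c^\infty(\mathbb R)$, then*
$$\mathbb E_{\zeta_n,z_n}[\psi(\varepsilon);N_h=0]\to\int\psi\phi,\qquad\mathbb E_{\zeta_n,z_n}[\psi(\varepsilon)W;N_h=0]\to\int\psi\,s_\zeta(z,\cdot)\,\phi.$$

*Proof.* We work under $\mathbb Q=\mathbb Q_\vartheta$. Since $D=D_h\le C^{1+N_h}$, bounds on moments of all orders carry over to $\mathbb P_{\zeta,z}$.

**Step 1: choice of one smooth variable.** Fix $r_0\in(0,1]$ with $r_0\sup|\partial_xc|\le1/2$. Let $r_k=2^{-k}r_0$ and $h\le r_0^2$. With $\omega_0(t)=e^{-1/(1-t^2)}\mathbf 1_{\{|t|<1\}}$, define
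$$\chi_k(y)=\frac{\omega_0(\log_2|y/r_k|)}{\sum_{l\in\mathbb Z}\omega_0(\log_2|y/r_l|)}\quad(k\ge1),\qquad\chi_0=1-\sum_{k\ge1}\chi_k.$$
Split the jumps of $L$ into independent Poisson processes, called levels, with Lévy measures $\chi_k\nu_\vartheta$. Jumps of level $k\ge1$ have absolute size in $[r_k/2,2r_k]$. In case (J) all levels are *admissible*. In case (G) only those with $r_k\ge\sqrt h$ are. There are two possibilities.

- *Some admissible level has a jump in $[0,h]$.* This always happens in case (J). Let $\kappa$ be the smallest such level, $\tau$ the time of its last jump, and $r=r_\kappa$. Write the size of that jump as $rU$, and put $\mathfrak l=\mathbf 1_{[\tau,h]}$ and $U'=U$. Given everything else, $U$ has a density $\rho(u)$ proportional to $\chi_\kappa(ru)g(ru,\vartheta)|u|^{-1-\beta_0}$.
- *No admissible level has a jump.* Put $r=\sqrt h$, $U=B_h/\sqrt h$, $\mathfrak l(t)=\sigma t/h$ and $U'=0$. Let $\rho$ be the standard normal density.

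In both cases, let $\partial_U$ denote the derivative under the perturbation $L\mapsto L+ru\mathfrak l$ that shifts $U$ by $u$. Set
$$\delta(G)=-\partial_UG-G\,(\log\rho)'(U).$$
For the functionals used below,
$$\mathbb Q[G\,\partial_UF]=\mathbb Q[F\,\delta(G)], \tag{7.1}$$
also conditionally on $\Lambda$ and $r$. In the first case this is ordinary integration by parts, since $\rho$ vanishes to infinite order at the finite endpoints of its support. In the second it is the Cameron–Martin formula.

By Assumption 2.1, the variables $U$, $(\log\rho)'(U)$ and $(\log\rho)''(U)$ have uniformly bounded moments of all orders. So does $\Upsilon=hr^{-\beta}$. Indeed, $\Upsilon\le1$ in case (G), while in case (J), for $k\ge1$,
$$\mathbb Q(\kappa=k)\le\exp\Big(-h\int\chi_{k-1}\,d\nu_\vartheta\Big)\le\exp(-hr_k^{-\beta}/C).$$
In the other direction, for $K>1$,
$$\mathbb Q(r>Kh^{1/\beta})\le h\,\nu_\vartheta(|y|\ge Kh^{1/\beta}/2)\le CK^{-\beta}. \tag{7.2}$$

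**Step 2: derivatives of the solution.** Let $\mathcal H$ be generated by $\Lambda$, by which of the two cases occurs, and in the first case by $(\kappa,\tau,U)$. Given $\mathcal H$, the process $L'=L-rU'\mathfrak l$ has independent increments. Its Lévy measure is dominated by some $\nu'\le\nu_\vartheta$ with $\int|y|^p\,d\nu'\le C_pr^{p-\beta}$ for $p\ge2$. Its mean rate is at most $a=C(1\wedge r^{1-\beta})$ in absolute value. This last bound uses the evenness of the $\chi_k$, the estimate $|g(y)-g(-y)|\le C|y|$ near zero, and $\mathfrak b=0$ when $\beta<1$.

For predictable $H$ and norms conditional on $\mathcal H$, Kunita's inequality [17] bounds $\|\sup_{t\le h}|\int_0^tH\,dL'|\|_p$ by
$$C_p\Big\{ha+\Big(h\sigma^2+h\!\int y^2d\nu'\Big)^{1/2}+\Big(h\!\int|y|^pd\nu'\Big)^{1/p}\Big\}\sup_t\|H_t\|_p.$$
Consequently,
$$\Big\|\sup_{t\le h}\Big|\int_0^tH\,dL\Big|\Big\|_{p,\mathcal H}\le C_p\,r\,(1+\Upsilon+|U'|)\,\big\|\sup|H|\big\|_{p,\mathcal H}. \tag{7.3}$$

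Call a process *tame* if, for each $p$, its supremum on $[0,h]$ has conditional $L^p$-norm at most $R\,(1+\Upsilon+|U'|+N_h)^C$. Sums and products of tame processes are tame, and their unconditional moments are bounded by $R$. The characteristics of $L'$ are bounded. Gronwall's inequality, applied before and after $\tau$, therefore shows that $X$ is tame. It also shows that the solution of
$$dV=V_-\,(\partial_xb\,dt+\partial_xc\,dL)+dF,\qquad V_0=0, \tag{7.4}$$
is tame whenever $F$ is.

Set $J=r^{-1}\partial_UX$ and $Y=r^{-1}\nabla X$. They solve (7.4) with
$$dF=c\,d\mathfrak l\qquad\text{and}\qquad dF=\big(\Upsilon^{1/\beta}h^{-1}\partial_\alpha b\,dt,\ r^{-1}\partial_\gamma c\,dL\big),$$
respectively. Their first two $\partial_U$-derivatives solve (7.4) as well. There $F$ is a finite sum of terms $\int H\,d\mathfrak l$, $h^{-1}\int H\,dt$ and $r^{-1}\int H\,dL$. Each $H$ is a product of bounded factors, powers of $\Upsilon$, derivatives of the coefficients, and lower-order derivatives from the same list. By (7.3) and induction, all these processes are tame. The variables $\partial_U\log D$, $\partial_U^2\log D$, $\nabla\log D$ and $\partial_U\nabla\log D$ are then tame too.

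Let $\mathcal E_{s,h}$ be the stochastic exponential of $\int(\partial_xb\,dt+\partial_xc\,dL)$ over $(s,h]$. Then
$$J_h=\int\mathcal E_{s,h}\,c(Z_{s-},\gamma)\,d\mathfrak l(s).$$
No jump of level zero occurs after a point of the support of $d\mathfrak l$. So every jump factor of these exponentials is at least $1/2$, and their suprema and inverse infima have bounded moments. Since $c$ is bounded below, $1/J_h$ is tame.

**Step 3: proof of (a) and (b).** We have $\partial_U\varphi(O)=rJ_h\,\partial_x\varphi(O)$. Differentiating $\mathbb Q[\varphi(O)D]$ and using (7.1) gives (a), with
$$W=\nabla\log D+D^{-1}\delta(DY_h/J_h).$$
By Steps 1 and 2, $W$ and $\partial_UW$ have all moments bounded by $R$. Similarly,
$$\mathbb Q[h^{1/\beta}\partial_x\varphi(O)\,GD]=\mathbb Q\big[\varphi(O)\,\Upsilon^{1/\beta}\delta(GD/J_h)\big],$$
which gives the bound in (b). The same identity conditionally on $\Lambda$ gives the existence of the density.

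**Step 4: proof of (c).** Work on $\{N_h=0\}$. By (7.3) and Gronwall's inequality, $r^{-1}(X-\bar x)$ and $(r+h)^{-1}(X-x)$ are tame. Inserting this into the equations for $X$ and $\nabla X$ shows that
$$X_h-\bar x_h-c(z)L_h\qquad\text{and}\qquad\nabla X_h-\big(h^{1/\beta}\partial_\alpha b(z),\ \partial_\gamma c(z)L_h\big)$$
are $r(r+h)$ times tame variables. Also, $\log D$ and $\nabla\log D$ are $h$ times tame variables. By (7.2), $\varepsilon-h^{-1/\beta}L_h\to0$ in probability. This proves the first limit.

For the second limit, let $E_K=\{N_h=0,\ r\le Kh^{1/\beta}\}$. The conditional form of (7.1), with the centering and scale in $\varepsilon$ held fixed, gives
$$\begin{aligned}\mathbb E[\psi(\varepsilon)W;E_K]&=\mathbb E\Big[\psi'(\varepsilon)\frac{\nabla X_h}{h^{1/\beta}c(z)}+\psi(\varepsilon)\nabla\log D;\,E_K\Big]\\&=\mathbb E\Big[\psi'(\varepsilon)\frac{(\partial_\alpha b(z),\ \varepsilon\,\partial_\gamma c(z))}{c(z)};\,E_K\Big]+o(1).\end{aligned}$$
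By (7.2), removing the restriction on $r$ changes the first and last expectations by $O(K^{-\beta/2})$. Let $h\to0$ and then $K\to\infty$. The limit is $\int\psi'(y)\,(\partial_\alpha b,\ y\,\partial_\gamma c)\,c^{-1}\phi(y)\,dy=\int\psi\,s_\zeta\,\phi$. ∎

**Lemma 7.2.** *Given $\zeta\in\Theta$ and $\epsilon>0$, there is a continuous function $F(z,z')$ with $|F(z,z')|\le R(z)$ such that $\mathbb P_{\zeta',z}(F(z,Z_t)\ne0)\le tR$ and, as $(t,\zeta')\to(0,\zeta)$,*
$$\mathbb E_{\zeta',z}|M_t^{\zeta'}-F(z,Z_t)|^2\le t\,\{\epsilon+o(1)R\}.$$
*Here $R$ may depend on $\epsilon$.*

*Proof.* Choose $G\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\int|G-\dot g|^2d\nu_\vartheta\le\epsilon/2$. For $z'=(x',k)$, put
$$F(z,z')=\mathbf 1_{\{k\ne i\}}\partial_\vartheta\log q_{ik}(x,\vartheta)+G\Big(\frac{x'-x}{c(z,\gamma)}\Big).$$
The probability bound follows from Lemma 2.6(1).

By Itô's formula, $F(z,Z_t)$ is a martingale plus a term with $L^2$-norm at most $tR$. The difference between this martingale and $M^{\zeta'}$ has mean square $\int_0^t\mathbb E\,v(\zeta',z,Z_s)\,ds$. The bracket density $v$ is the sum of a switching term, a jump term and a Brownian term. It is continuous and of polynomial growth. At $(\zeta,z,z)$, the switching and Brownian terms vanish, and the jump term equals $\int|G-\dot g|^2d\nu_\vartheta$. Since $Z_s\to z$ in probability as $s\downarrow0$, locally uniformly, the claim follows. ∎

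### 7.2. Proof of Proposition 4.1

*Parts 1 and 2.* The density exists by Lemma 7.1(b). Define
$$\ell^\theta=\mathbb E_{\zeta,z}[W\mid O],\qquad\ell^\vartheta=h^{-1/2}\,\mathbb E_{\zeta,z}[M_h^\zeta\mid O],$$
and choose jointly measurable versions. Part 2 follows from Lemmas 7.1 and 2.6.

For a test function, $\zeta\mapsto\mathbb Q_\vartheta[\varphi(O)D]$ is differentiable. Indeed, the integrand is $L^2$-differentiable with uniformly bounded moments, and $\mathbb Q_\vartheta$ is differentiable in quadratic mean. The $\nabla$-derivative is $\mathbb E[\varphi W]$, and the $\vartheta$-derivative is $\mathbb E[\varphi M_h^\zeta]$. Taking $\varphi=1$ shows that $\ell_\zeta$ is centered. Integration along a segment gives (4.1).

*Part 3.* By Lemma 7.1(b), $f$ and $\ell^\theta f$ have uniformly bounded variation. They are tight, by Lemma 7.1(c) and the moment bound on $\ell^\theta$. So they are relatively compact in $L^1$, and Lemma 7.1(c) identifies their limits.

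For every Borel set $A$ we have $\int_A|\ell^\theta|^2f\le R\,(\int_Af)^{1/2}$. Since $\phi>0$, Vitali's theorem also gives
$$\ell^\theta\sqrt f\to s_\zeta(z,\cdot)\sqrt\phi\quad\text{in }L^2(\mathbb R). \tag{7.5}$$

*Part 4.* The variable $F=F(z_n,Z_h)$ of Lemma 7.2 is a function of $O$. Hence both $h^{-1/2}M_h^{\zeta_n}$ and its conditional expectation $\ell^\vartheta$ are within $\sqrt\epsilon+o(1)$ of $h^{-1/2}F$ in $L^2$. Also $\|h^{-1/2}F\|_{4/3}\le h^{1/4}R$. Since $\epsilon$ is arbitrary, both assertions follow.

*Part 5.* We have $\mathbb E[|\ell^\theta|^2;N_h\ge1]\le h^{1/2}R$, so (7.5) gives the $\theta$-block of $I_\zeta(z)$. Part 4 and the bracket of $M$ give the $\vartheta$-block. The cross block is bounded by $\|\ell^\theta\|_4\|\ell^\vartheta\|_{4/3}\to0$.

Let $\zeta_{n,s}=\zeta_n+sA_n^{-1}u_n$. By (4.1) and the chain rule, the expression in (4.2) equals
$$\frac12\int_0^1u_n^\top\big(\ell_{\zeta_{n,s}}\sqrt{p_{\zeta_{n,s}}}-\ell_{\zeta_n}\sqrt{p_{\zeta_n}}\big)\,ds.$$
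Along this segment, $\bar x_h$ varies by $O(h^{1/\beta}n^{-1/2})$ and the scale by $O(n^{-1/2})$. So the $\theta$-part of the integrand tends to zero in $L^2$, by (7.5) and the continuity of translations and dilations in $L^2(\mathbb R)$.

For the $\vartheta$-part, replace both scores by $h^{-1/2}F$. This costs at most $2\sqrt\epsilon+o(1)$. What remains is bounded by
$$h^{-1/2}\sup|F|\,\big\|\sqrt{p_{\zeta_{n,s}}}-\sqrt{p_{\zeta_n}}\big\|_{L^2}=O(h^{-1/2}n^{-1/2})=O(T_n^{-1/2}).$$
This proves (4.2). ∎
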